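\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbf H}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\uH}{\underline{H}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uN}{\underline{N}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
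\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Freeness in Bredon cohomology for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the finite groups $G$ for which complexes built from even representation cells have free $RO(G)$-graded cohomology with Burnside ring coefficients. The freeness theorem of Lewis, in which the cells are attached in a prescribed order, holds exactly when $|G|$ is square-free. The theorem of Ferland and Lewis, which prescribes no order, holds exactly when $G$ is trivial or of prime order. It becomes true for all groups of square-free order, and for no others, if ``free'' is replaced by ``projective''.

For cyclic groups of square-free order we give a necessary and sufficient numerical condition for freeness, and use it to decide which linear $C_{pq}$-actions on complex projective spaces have free cohomology. We also extend the independence theorems of Basu and Ghosh to all finite groups.
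\end{abstract}

\maketitle

\section{Introduction}
Many $G$-spaces that occur in geometry, such as projective spaces and Grassmannians for Abelian groups, are built out of disks in even dimensional representations. Non-equivariantly, a cell structure of this kind gives a basis of the cohomology at once. In $RO(G)$-graded Bredon cohomology it need not, because the cohomology of a point is non-zero in many odd degrees. We study this problem with coefficients in the Burnside ring Mackey functor $\uA$, over which every other Mackey functor is a module.

For $G=C_p$, the cohomology of a point was computed by Stong and Lewis, and Lewis deduced a freeness theorem for even cells attached in a suitable order \cite{Lew88}. Ferland \cite{Fer99} and Ferland and Lewis \cite{FL04} removed the condition on the order. Basu and Ghosh \cite{BG19} treated $G=C_{pq}$ for distinct odd primes. They showed that the cohomology of a point depends largely on fixed point dimensions alone, and they extended the theorem of Lewis, keeping the condition on the order. Later they extended both results to cyclic groups of odd square-free order \cite{BG20}. Further computations for cyclic groups are in \cite{BD24,DH26}, and freeness results with constant coefficients are in \cite{BDK23,HM20}. Our purpose is to find out how far the theorems of \cite{BG19} extend.

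\subsection{Independence theorems}
Write $|\alpha^J|$ for the dimension of the $J$-fixed points of $\alpha\in RO(G)$, and $O^p(J)$ for the smallest normal subgroup of $J$ with $p$-group quotient. We prove (Section \ref{indep})

\begin{thma}
Let $G$ be any finite group, and let $\alpha,\beta\in RO(G)$ have the same fixed point dimensions. \\
a) For every finite based $G$-complex $X$, the groups $\tH^\alpha_G(X;\uA)$ and $\tH^\beta_G(X;\uA)$ are isomorphic. \\
b) Suppose that $|\alpha^J|$ or $|\alpha^K|$ is non-zero whenever $J$ and $K$ are non-conjugate subgroups such that $O^p(J)$ and $O^p(K)$ are conjugate for some prime $p$. Then the Mackey functors $\uH^\alpha_G(S^0;\uA)$ and $\uH^\beta_G(S^0;\uA)$ are isomorphic.
\end{thma}

For $G=C_{pq}$ this contains Theorems A and B of \cite{BG19}. It is a short consequence of the work of tom Dieck and Petrie \cite{tDP78} and of Fausk, Lewis and May \cite{FLM01} on invertible spheres. For cyclic groups, invertible Mackey functors were used in a similar way in \cite{Ang21,BD24}.

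\subsection{Freeness theorems}
Our main results concern freeness. An \emph{even complex} is built from cells $G\times_K D(V)$ in which all fixed subspaces of $V$ are even dimensional. It is \emph{ordered} if the cells satisfy the condition $W\ll V$ of \cite{BG19} (Definition \ref{ordered}).

\begin{thmb}
For a finite group $G$, the following are equivalent. \\
(1) The order of $G$ is square-free. \\
(2) Every finite ordered even complex has free cohomology. \\
(3) Every finite even complex, ordered or not, has projective cohomology. \\
If these hold, the generators in (2) are given by the cells, and (2) extends to infinite complexes of finite type.
\end{thmb}

Thus Theorem C of \cite{BG19} holds for groups of even order and for non-Abelian groups, as long as the order is square-free. The groups $C_{p^2}$ and $C_p\times C_p$ have long been recognized as obstacles to freeness; see \cite{BG19,BG20}, which refer to \cite[Remark 2.2]{Lew92} and \cite{FL04}. We give ordered examples for these groups whose cohomology is not even projective, a property which passes to every larger group.

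One would most like to have freeness in (3), that is, the theorem of Ferland and Lewis for $C_{pq}$ and beyond. This turns out to be false in every new case.

\begin{thmc}
Every finite even $G$-complex has free cohomology if and only if $G$ is trivial or of prime order. For every other group there is a counterexample with three cells.
\end{thmc}

For cyclic groups we identify the obstruction. Let $L<K$ be subgroups with prime index $p$. The mod $p$ cohomology of $X^K$ has two filtrations, one by degree and one coming from the Borel cohomology of the $K/L$-space $X^L$. Their relative position is a multiset $\TT_{L,K}(X)$ of pairs of even integers, which we call a \emph{table} (Definition \ref{table}). We prove (Theorem \ref{crit} and Corollary \ref{stable})

\begin{thmd}
Let $G\neq e$ be cyclic of square-free order, and let $X$ be a finite complex with even cells of the form $D(V)$. The cohomology of $X$ is stably free. It is free if and only if there are functions $f_1,\dots,f_r$ from the set of subgroups of $G$ to $2\Z$ such that
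$$\TT_{L,K}(X)=\{(f_i(L),f_i(K))\}_{1\le i\le r}$$
for all $L<K$ of prime index. Every such list is the list of dimension functions of a basis.
\end{thmd}

It is asked in \cite{BG19} for which representations $V$ of $C_{pq}$ the cohomology of $\C P(V)$ is free. Theorem \ref{proj} answers this in terms of the multiplicities in $V$. For all $p$ and $q$, freeness already fails for a linear action on $\C P^4$.

The proofs use the idempotents of Dress \cite{Dre69} to reduce to groups of prime order, and then the Tate square \cite{GM95}. Splittings of a similar kind were used to compute the cohomology of a point in \cite{Liu21}. Filtrations arising from the localization theorem are classical (see \cite{AP93}), and the last step in the proof of Theorem D imitates the Steinitz classification of lattices. Our results without an ordering are proved for finite complexes only, and we do not give a criterion like Theorem D for non-Abelian groups or for induced cells.

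\subsection{Organization of the paper}
Section \ref{prelim} contains the definitions and the facts we need about the Burnside ring. Theorem A is proved in Section \ref{indep}. In Section \ref{prime} we introduce tables for groups of prime order. Section \ref{sqfree} proves the positive part of Theorem B, and Section \ref{counter} gives the examples which complete Theorems B and C. Section \ref{free} proves Theorem D and applies it to projective spaces.

\mbox{ }\\
{\bf Notation.} All groups are finite, and the prime $2$ is allowed everywhere. Equivariant cohomology has coefficients in $\uA$, and we write $\HH=H\uA$. Non-equivariant cohomology has coefficients in $\Z$ unless stated otherwise. For a $G$-spectrum $X$ we write $X^J$ or $\Phi^JX$ for the geometric fixed points, which for a based complex are the usual ones. An unbased complex $X$ is treated as $X_+$. Dimensions are real dimensions, and $\xi$ denotes a faithful complex character of a cyclic group.

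\section{Preliminaries}\label{prelim}

We refer to \cite{LMS86} for the basic properties of $G$-spectra and geometric fixed points.

\subsection{Even complexes}
An element $\omega\in RO(K)$ is \emph{even} if $|\omega^J|$ is even for all $J\le K$. In this case each $g\in N_K(J)$ preserves the orientation of $\omega^J$, since its determinant is $(-1)^{|\omega^J|-|\omega^{\langle J,g\rangle}|}$.

\begin{defn}\label{ordered}
An \emph{even complex} is a $G$-space $X=\bigcup_n X_n$, where $X_{-1}=\emptyset$ and $X_n$ is obtained from $X_{n-1}$ by attaching finitely many cells $G\times_KD(V)$, with $V$ an even representation of $K$. It has \emph{finite type} if for each $N$ only finitely many cells have $|V^K|\le N$.

For representations $W,V$ of a group, write $W\ll V$ if, for all subgroups $S\le T$, the inequality $|W^S|<|V^S|$ implies $|W^T|\le|V^T|$. The complex is \emph{ordered} if, whenever $G\times_KD(W)$ is attached at an earlier stage than $G\times_{K'}D(V)$, we have ${}^gW\ll V$ as representations of ${}^gK\cap K'$ for all $g\in G$.
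\end{defn}

If $W$ and $V$ are restrictions of $G$-representations with $W\ll V$, as in \cite{BG19}, the last condition holds.

\begin{defn}
A finite $G$-spectrum $X$ is \emph{homologically even} if for every subgroup $J$ the group $\tH^*(X^J)$ is free Abelian and concentrated in even degrees, and $H^1(C;\tH^*(X^J))=0$ for every subgroup $C\le N_G(J)/J$ of prime order. It is \emph{strictly even} if in addition $N_G(J)$ acts trivially on $\tH^*(X^J)$ for all $J$.
\end{defn}

\begin{lemma}\label{homeven}
A finite even complex is homologically even. If all its cells have the form $D(V)$ for $G$-representations $V$, it is strictly even.
\end{lemma}

\begin{proof}
The space $(X_n/X_{n-1})^J$ is a wedge of even dimensional spheres. The group $N_G(J)/J$ permutes them, and the stabilizer of a sphere preserves its orientation. So the long exact sequences break into short exact ones, and $H^*(X^J)$ is an iterated extension of permutation modules in even degrees. The first cohomology of such a module vanishes. In the second case the permutation modules are trivial, and a unipotent automorphism of finite order of a lattice is the identity.
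\end{proof}

\subsection{Free and projective modules}
For a finite $G$-spectrum $X$, let $M(X)$ be the compact $\HH$-module $F(X,\HH)$, so that $\pi^G_{-\alpha}M(X)=\tH^\alpha_G(X)$.

\begin{defn}
A compact $\HH$-module is \emph{free} if it is a finite wedge of modules $G_+\wedge_K(S^{-\omega}\wedge\HH)$ with $\omega\in RO(K)$. We call these summands the generators, and call them \emph{induced} if $K\ne G$ and \emph{even} if $\omega$ is even. A retract of a free module is \emph{projective}. We say that $X$ has free, or projective, cohomology if $M(X)$ has this property.
\end{defn}

By the double coset formula, both properties are preserved by restriction to subgroups.

\begin{remark}
In \cite{BG19} freeness refers to the graded Mackey functor $\uH^\star_G(X)$, with generators in degrees $\omega\in RO(G)$. Such generators define an equivalence from a free module to $M(X)$. Likewise, if $\uH^\star_G(X)$ is a summand of a free graded module, then $M(X)$ is the telescope of an idempotent on a wedge of generators, and is projective by compactness. So our negative results hold in the algebraic sense as well. The two notions agree when every $RO(G)\to RO(K)$ is onto, as for cyclic groups of square-free order.
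\end{remark}

The fibre of the unit $S^0\to\HH$ has homotopy only in positive degrees, and geometric fixed points preserve connectivity. Hence for $L\trianglelefteq K$,
\begin{equation}\label{pi0}
\Phi^L\HH \text{ is a connective $K/L$-spectrum with } \underline{\pi}_0\Phi^L\HH=\uA.
\end{equation}
In particular there are ring maps $\Phi^J\HH\to H\Z$. For an $\HH$-module $M$ put
$$\Psi^JM=H\Z\wedge_{\Phi^J\HH}\Phi^JM,\qquad\text{so that}\qquad \Psi^JM(X)=F(X^J,H\Z).$$
A class $x\in\tH^\omega_G(X)$ is a module map $S^{-\omega}\wedge\HH\to M(X)$. After orienting $\omega^J$, the functor $\Psi^J$ turns it into a class
$$\deg_J(x)\in\tH^{|\omega^J|}(X^J).$$

\begin{lemma}\label{detect}
A map of bounded below $\HH$-modules is an equivalence if it becomes one under every $\Psi^J$. In particular, classes $x_i\in\tH^{\omega_i}_G(X)$ form a basis if the $\deg_J(x_i)$ form a basis of $\tH^*(X^J)$ for every $J$.
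\end{lemma}

\begin{proof}
Let $N$ be the cofibre. If $\Phi^JN\neq0$, its lowest homotopy group is also a homotopy group of $\Psi^JN$. So all geometric fixed points of $N$ vanish, and $N=0$.
\end{proof}

\subsection{The Burnside ring}
Let $\phi_J=\deg_J:A(G)\to\Z$ be the mark homomorphisms. We use the following results of Dress \cite{Dre69}. The prime ideals of $A(G)$ are the ideals $\ker\phi_J$ and $\phi_J^{-1}(p\Z)$. Two ideals $\phi_J^{-1}(p\Z)$ and $\phi_K^{-1}(p\Z)$ are equal if and only if $O^p(J)$ and $O^p(K)$ are conjugate. For every subgroup $L$ with $O^p(L)=L$ (a \emph{$p$-perfect} subgroup) there is an idempotent $e_L\in A(G)_{(p)}$ such that $\phi_J(e_L)$ is $1$ if $O^p(J)$ is conjugate to $L$, and $0$ otherwise.

\begin{lemma}\label{reduce}
Let $L\trianglelefteq K$, with $L$ $p$-perfect and $K/L$ a $p$-group, and consider $e_L\in A(K)_{(p)}$. Then $\Phi^L$ is an equivalence from the $p$-local $\HH$-modules for $K$ on which $e_L$ is the identity to the $p$-local $\HH$-modules for $K/L$. It takes $e_LM(X)_{(p)}$ to $M(X^L)_{(p)}$, and so
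$$e_L\tH^\alpha_K(X)_{(p)}\cong\tH^{\alpha^L}_{K/L}(X^L)_{(p)}.$$
This isomorphism preserves $\deg_J$ for $L\le J\le K$. For the other subgroups $J\le K$, $\deg_J$ vanishes on the left hand side.
\end{lemma}

\begin{proof}
For $J\le K$ we have $O^p(J)=L$ if and only if $J\supseteq L$. So the $p$-local spectra on which $e_L$ is the identity are those whose geometric fixed points vanish at all subgroups not containing $L$. On these, $\Phi^L$ is a symmetric monoidal equivalence to $p$-local $K/L$-spectra, and $\pi^{J/L}_*\Phi^LE=\pi^J_*E$ for $J\supseteq L$ \cite[II.9]{LMS86}. Thus $\Phi^L\HH_{(p)}=\Phi^L(e_L\HH_{(p)})$ has homotopy only in degree $0$, and by \eqref{pi0} it is the ring $\HH_{(p)}$ for $K/L$. The statements follow.
\end{proof}

For each conjugacy class of $p$-perfect subgroups $L\le G$, choose $K_L$ such that $K_L/L$ is a Sylow $p$-subgroup of $N_G(L)/L$.

\begin{lemma}\label{retract}
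Every $p$-local $\HH$-module $M$ is a retract of $\bigvee_L G_+\wedge_{K_L}e_LM$, where $e_L$ is taken in $A(K_L)_{(p)}$.
\end{lemma}

\begin{proof}
Multiplication by $u=\sum_L\tr^G_{K_L}(e_L)$ factors through this wedge, so it suffices to show that $u$ is a unit of $A(G)_{(p)}$. Since $O^p(K_L)=L$, every maximal ideal of this ring is the kernel of some $\phi_{K_L}$ modulo $p$. Only the term indexed by $L$ contributes to $\phi_{K_L}(u)$, and it contributes $[N_G(K_L):K_L]$. This is prime to $p$, because $N_G(K_L)\le N_G(L)$.
\end{proof}

\section{The independence theorem}\label{indep}

Suppose that all fixed point dimensions of $\tau\in RO(G)$ are zero. By \cite[Theorem 0.1]{FLM01} (see also \cite{tDP78}), $P_\tau=\pi_0^GS^\tau$ is an invertible $A(G)$-module, and $S^\tau$ is a retract of a finite wedge of copies of $S^0$. Hence for every $G$-spectrum $E$ the product map
\begin{equation}\label{kunneth}
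P_\tau\otimes_{A(G)}\underline{\pi}_*E\longrightarrow\underline{\pi}_*(S^\tau\wedge E)
\end{equation}
is an isomorphism of Mackey functors. The ring $A(G)_{(p)}$ is semi-local, so $(P_\tau)_{(p)}$ is free of rank one over it. We obtain

\begin{lemma}\label{local}
If $\alpha,\beta\in RO(G)$ have the same fixed point dimensions, then $S^\alpha_{(p)}\simeq S^\beta_{(p)}$ for every prime $p$.
\end{lemma}

\begin{proof}[Proof of Theorem A]
The groups in a) are finitely generated, and by Lemma \ref{local} they are isomorphic at every prime. Therefore they are isomorphic.

For b), let $\uN=\uH^\alpha_G(S^0)$ and let $I\subset A(G)$ be its annihilator. By \eqref{kunneth}, $\uH^\beta_G(S^0)\cong P_{\beta-\alpha}\otimes_{A(G)}\uN$, so it suffices to show that all invertible $A(G)/I$-modules are free. Since $\uN$ is finitely generated, its support is $\Spec A(G)/I$. The summand of the rationalization of $S^\alpha\wedge\HH$ belonging to $J$ has homotopy only in degree $|\alpha^J|$. Thus $\ker\phi_J$ lies in the support only if $|\alpha^J|=0$. By the hypothesis and the results of Dress, the closures of these points are pairwise disjoint copies of $\Spec\Z$. The rest of the support consists of finitely many closed points. So $A(G)/I$ modulo its nilradical is a product of copies of $\Z$ and of finite fields, and its Picard group is trivial.
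\end{proof}

\section{Computations for groups of prime order}\label{prime}

In this section $C=C_p$, and everything is localized at $p$. Let $t\in H^2(BC)$ be the Euler class of $\xi$, so that $\pi_{-*}H\Z^{tC}=\F_p[t^{\pm1}]$. Let $R=\Phi^C\HH$. The fibre of $\pi$-level isotropy separation is given by the cofibre sequence $H\Z_{hC}\to F(S^0,\HH)^C\to R$, in which the middle term is the categorical fixed point spectrum, and the first map is the injective transfer $\Z\to A(C)$ on $\pi_0$. Comparing this with the norm sequence, we see that
\begin{equation}\label{R}
\pi_0R\to\pi_0H\Z^{tC}\text{ is onto, and }\pi_kR\to\pi_kH\Z^{tC}\text{ is an isomorphism for }k>0.
\end{equation}

For a compact $\HH$-module $M$ put $T=\pi_0M^{tC}$, and identify all even homotopy groups of $M^{tC}$ with $T$ by powers of $t$. For even integers $a,b$ let
$$F_a=\operatorname{im}(\pi_{-a}M^{hC}\to T),\qquad T^b=\operatorname{im}(\pi_{-b}\Phi^CM\to T).$$
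Multiplication by $t$ shows that $F_a\subset F_{a+2}$, and multiplication by $\pi_2R$ shows that $T^{b+2}\subset T^b$.

\begin{defn}\label{table}
The \emph{table} of $M$ is the multiset of pairs of even integers in which $(a,b)$ has multiplicity
$$\dim_{\F_p}\frac{F_a\cap T^b}{F_{a-2}\cap T^b+F_a\cap T^{b+2}}.$$
The table of a finite $C$-spectrum $Y$ is that of $M(Y)$. If $X$ is a finite $G$-spectrum and $L\trianglelefteq K$ has prime index, $\TT_{L,K}(X)$ is the table of the $K/L$-spectrum $X^L$.
\end{defn}

Tables are invariants of $p$-local modules, and they are additive for wedges. An induced generator has empty table. By \eqref{R}, for $\omega$ even,
\begin{equation}\label{sphere}
\text{the table of } S^{-\omega}\wedge\HH \text{ is } \{(|\omega|,|\omega^C|)\}.
\end{equation}

Let $\omega$ be even with $|\omega|=a$ and $|\omega^C|=b$. By Lemma \ref{local} we may assume that $\omega=b+\frac{a-b}{2}\xi$. The Thom isomorphism identifies $(S^\omega\wedge M)^{hC}$ with $\Sigma^aM^{hC}$, and $\Phi^C(S^\omega\wedge M)=\Sigma^b\Phi^CM$. The two resulting descriptions of $(S^\omega\wedge M)^{tC}$ differ by $t^{(a-b)/2}$. So the Tate square \cite{GM95} gives an exact sequence
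\begin{equation}\label{MV}
\pi^C_{-\omega}M\to\pi_{-a}M^{hC}\oplus\pi_{-b}\Phi^CM\to T\to\pi^C_{-\omega-1}M\to\pi_{-a-1}M^{hC}\oplus\pi_{-b-1}\Phi^CM.
\end{equation}
For $M=\HH$ the last term is zero, and $T=\F_p$ is hit if $a\ge0$ or $b\le0$. This recovers a part of the computation of Stong and Lewis.

\begin{lemma}\label{Cpvan}
If $\omega\in RO(C)$ is even, then $\tH^{\omega+1}_C(S^0)_{(p)}=0$ unless $|\omega|<0<|\omega^C|$.
\end{lemma}

The next result is a local form of the theorem of Ferland and Lewis. It needs no cell structure, and it identifies the degrees of the generators.

\begin{prop}\label{Cpfree}
Let $Y$ be a homologically even finite $C$-spectrum with table $\{(a_i,b_i)\}$, and let $\omega_i$ be any elements of $RO(C)$ with $|\omega_i|=a_i$ and $|\omega_i^C|=b_i$. \\
a) $M(Y)_{(p)}$ is the wedge of the modules $S^{-\omega_i}\wedge\HH_{(p)}$ and of induced even generators. The latter do not occur if $Y$ is strictly even. \\
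b) If $Y$ is strictly even and $\omega$ is even, the image of
$$(\deg_e,\deg_C):\tH^\omega_C(Y)_{(p)}\to\tH^{|\omega|}(Y)_{(p)}\oplus\tH^{|\omega^C|}(Y^C)_{(p)}$$
contains all multiples of $p$.
\end{prop}

\begin{proof}
Let $M=M(Y)_{(p)}$. By the theorem of Diederichsen and Reiner \cite[\S34]{CR81}, $\tH^a(Y)_{(p)}$ is a direct sum of copies of $\Z_{(p)}$, $\Z_{(p)}[C]$ and $\Z_{(p)}[e^{2\pi i/p}]$. The last lattice has non-zero $H^1$, so
$$\tH^a(Y)_{(p)}\cong\Z_{(p)}^{r_a}\oplus\Z_{(p)}[C]^{s_a}.$$
The homotopy fixed point and Tate spectral sequences of $M$ therefore lie in even total degrees, and collapse. In total degree $a$, the map between them is $H^{a-j}(C;\tH^j(Y))\to\hat H^{a-j}(C;\tH^j(Y))$. This is onto for $j\le a$, and its source is zero for $j>a$. Hence $F_\bullet$ is the filtration of the Tate spectral sequence, and
\begin{equation}\label{grF}
F_a/F_{a-2}\cong\hat H^0(C;\tH^a(Y))=\F_p^{r_a}.
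\end{equation}
Under this isomorphism an element of $\pi_{-a}M^{hC}$ goes to the class of its image in $\tH^a(Y)^C_{(p)}$, and every invariant element is such an image.

As $Y$ is finite, $\Phi^CM\to M^{tC}$ is the map $F(Y^C,R)\to F(Y^C,H\Z^{tC})$. The Atiyah--Hirzebruch spectral sequences of both sides lie in even total degrees, and collapse. By \eqref{R}, the same reasoning shows that $T^\bullet$ is the skeletal filtration, and
\begin{equation}\label{grT}
T^b/T^{b+2}\cong\tH^b(Y^C;\F_p).
\end{equation}
An element of $\pi_{-b}\Phi^CM$ goes to the reduction of its image in $\tH^b(Y^C)_{(p)}$, and every element of this group is such an image.

Two finite filtrations of a vector space have a common adapted basis. So $T$ has a basis $v_i\in F_{a_i}\cap T^{b_i}$ which induces bases of all the quotients \eqref{grF} and \eqref{grT}. Lift $v_i$ to $\pi_{-a_i}M^{hC}$ and to $\pi_{-b_i}\Phi^CM$. By \eqref{MV} the two lifts come from a class $x_i\in\tH^{\omega_i}_C(Y)_{(p)}$. By \eqref{grT} the classes $\deg_C(x_i)$ form a basis of $\tH^*(Y^C)_{(p)}$. By \eqref{grF} the classes $\deg_e(x_i)$ project to a basis of the summands $\Z_{(p)}^{r_a}$. Add one induced generator $C_+\wedge S^{-a}\wedge\HH_{(p)}$ for each summand $\Z_{(p)}[C]$ in degree $a$. The resulting map to $M$ is an equivalence by Lemma \ref{detect}. This proves a).

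In b), any pair of classes in the target lifts to the second term of \eqref{MV}. Since $pT=0$, $p$ times the lift comes from $\tH^\omega_C(Y)_{(p)}$.
\end{proof}

For a homologically even space $Y$, the proof shows that the table is an invariant of ordinary Borel cohomology. We have $T=H^*(Y^C;\F_p)$, filtered by degree, and $F_a$ is the image of $H^a(Y_{hC})$ under restriction to $Y^C\times BC$ followed by setting $t=1$.

\section{Groups of square-free order}\label{sqfree}

In this section $|G|$ is square-free. Then each group $K_L/L$ in Lemma \ref{retract} has order $1$ or $p$.

\begin{prop}\label{vanish}
Let $\alpha\in RO(G)$ be even. Suppose there are no subgroups $L\trianglelefteq K$ of prime index with $|\alpha^L|<0<|\alpha^K|$. Then $\tH^{\alpha+1}_G(S^0)=0$.
\end{prop}

\begin{proof}
Fix any prime $p$. By Lemmas \ref{retract} and \ref{reduce}, $\tH^{\alpha+1}_G(S^0)_{(p)}$ is a retract of
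$$\bigoplus_L\tH^{\alpha^L+1}_{K_L/L}(S^0)_{(p)}.$$
A summand with $K_L=L$ is an odd cohomology group of a point, and the other summands vanish by Lemma \ref{Cpvan}.
\end{proof}

\begin{theorem}\label{orderedfree}
If $X$ is an ordered even complex, there is an equivalence of $\HH$-modules
$$\HH\wedge X_+\simeq\bigvee_{\text{cells}}\HH\wedge(G_+\wedge_KS^V).$$
If $X$ has finite type, $\uH^\star_G(X_+)$ is the direct sum of the modules $\uH^\star_G(G_+\wedge_KS^V)$. It is enough to assume the condition in the definition of $\ll$ for pairs $S\trianglelefteq T$ of prime index.
\end{theorem}

\begin{proof}
Assume the splitting for $X_{n-1}$. The connecting map $\Sigma^{-1}\HH\wedge X_n/X_{n-1}\to\HH\wedge(X_{n-1})_+$ has components in the groups
$$[G_+\wedge_{K'}S^{V-1},\,\HH\wedge(G_+\wedge_KS^W)]^G\cong\bigoplus_{g\in K'\backslash G/K}\tH^{{}^gW-V+1}_{{}^gK\cap K'}(S^0),$$
where $G\times_KD(W)$ is a cell of $X_{n-1}$ and $G\times_{K'}D(V)$ is a new cell. These vanish by Proposition \ref{vanish}. So the splitting extends to $X_n$, and it passes to the colimit.

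It follows that $\uH^\alpha_G(X_+)$ is the product of the $\uH^\alpha_G(G_+\wedge_KS^V)$. If $|V^K|>\max_J|\alpha^J|$, then $S^{V-\alpha}$ is $0$-connected and this factor is zero. For $X$ of finite type the product is therefore finite in each degree.
\end{proof}

We now drop the ordering.

\begin{theorem}\label{projective}
Let $X$ be a homologically even finite $G$-spectrum, for example a finite even complex. Then $M(X)$ is a retract of a free module on even generators.
\end{theorem}

\begin{proof}
Write $M=M(X)$, and fix a prime $p$ and a $p$-perfect subgroup $L$. The $K_L/L$-module $M(X^L)_{(p)}$ is free on even generators. This is Proposition \ref{Cpfree} if $K_L\neq L$, and is clear otherwise. By Lemma \ref{reduce}, the $K_L$-module $e_LM_{(p)}$ is then a finite wedge of modules of the form
$$e_L(S^{-\omega}\wedge\HH_{(p)})\quad\text{and}\quad e_L((K_L/L)_+\wedge S^{-a}\wedge\HH_{(p)}),$$
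with $\omega\in RO(K_L/L)$ and $a\in\Z$ even. By Lemma \ref{retract}, $M_{(p)}$ is a retract of $F_{(p)}$ for a free module $F$ on even generators.

Consider the integers $m$ such that $m\cdot\mathrm{id}_M$ factors through a free module on even generators. They form an ideal of $\Z$. Since $M$ and $F$ are compact, we may clear denominators in the retraction above, so this ideal contains an integer prime to $p$. This holds for every $p$, and hence the ideal contains $1$.
\end{proof}

The tables restrict the degrees of a basis, when there is one.

\begin{lemma}\label{necessary}
Suppose that $X$ is strictly even and has free cohomology. Then $M(X)\simeq\bigvee_iS^{-\omega_i}\wedge\HH$ with $\omega_i\in RO(G)$ even. For any such decomposition and all $L\trianglelefteq K$ of prime index,
$$\TT_{L,K}(X)=\{(|\omega_i^L|,|\omega_i^K|)\}_i.$$
\end{lemma}

\begin{proof}
An induced generator would contribute to $\tH^*(X)$ a summand with non-trivial $G$-action, so there is none. Applying $\Psi^J$ shows that $|\omega_i^J|$ is even. If $[K:L]=p$, then $p\nmid|L|$, so $L$ is $p$-perfect. By Lemma \ref{reduce}, $M(X^L)_{(p)}\simeq\bigvee_iS^{-\omega_i^L}\wedge\HH_{(p)}$. Now use \eqref{sphere}.
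\end{proof}

We record the tables of projective spaces, following Lewis \cite{Lew88}. For a finite list $\nu=(n_i)$ of non-negative integers, let $\ell_\nu(0)\le\ell_\nu(1)\le\cdots$ be the result of concatenating the lists $(0,1,\dots,n_i-1)$ and sorting. For example, $\ell_{(2,1)}=(0,0,1)$.

\begin{lemma}\label{CPtable}
If $U=\bigoplus_{i\in\Z/p}n_i\xi^i$ is a representation of $C_p$, the table of $\C P(U)$ is $\{(2s,2\ell_\nu(s))\}_{0\le s<\sum n_i}$.
\end{lemma}

\begin{proof}
List the summands $\chi_0,\chi_1,\dots$ of $U$ in rounds, taking in each round one copy of every character that remains. The associated flag gives $\C P(U)$ the cells $D(\chi_s^{-1}\otimes(\chi_0\oplus\cdots\oplus\chi_{s-1}))$. Such a cell has dimension $2s$ and fixed point dimension $2\ell_\nu(s)$, so the complex is ordered. Apply Theorem \ref{orderedfree} and \eqref{sphere}.
\end{proof}

\section{Some complexes whose cohomology is not free}\label{counter}

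We begin with groups of order $p^2$, for which we have to rule out projectivity.

\begin{lemma}\label{KS}
Let $P$ be a $p$-group, and let $M$ be a retract of the $p$-localization of a free module. Suppose that $\pi_*\Psi^JM$ has the same total rank $r$ for all $J\le P$. Then $M\simeq\bigvee_{i=1}^rS^{-\omega_i}\wedge\HH_{(p)}$ for some $\omega_i\in RO(P)$.
\end{lemma}

\begin{proof}
The groups $\pi_*\Psi^JM$ are free over $\Z_{(p)}$, so the case $r=0$ follows from Lemma \ref{detect}. Let $r>0$, and let $M$ be the image of an idempotent matrix $(e_{st})$ on a wedge of localized generators $E_s$. Each entry $e_{st}:E_t\to E_s$ factors through $M$. The functor $\pi_*\Psi^P(-)/p$ is zero on induced generators and one dimensional on the others. It turns $(e_{st})$ into a non-zero idempotent matrix over $\F_p$. This matrix is not nilpotent, so some cyclic product $e_{s_1s_2}e_{s_2s_3}\cdots e_{s_ks_1}$ has non-zero image.

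This product is an endomorphism of $E_{s_1}=S^{-\omega}\wedge\HH_{(p)}$, that is, an element of the local ring $A(P)_{(p)}$. Its mark at $P$ is a unit, so it is invertible. As it factors through $M$, the module $E_{s_1}$ splits off $M$. The complement satisfies the hypothesis with $r-1$ in place of $r$.
\end{proof}

\begin{prop}\label{Cp2}
For $P=C_{p^2}$, the space $Y=\C P(1\oplus\xi\oplus\xi^p)$ is an ordered even complex whose cohomology is not projective.
\end{prop}

\begin{proof}
The cells are $D(0)$, $D(\xi^{-1})$ and $D(\xi^{-p}\oplus\xi^{1-p})$. Their fixed point dimensions at $(e,C_p,P)$ are $(0,0,0)$, $(2,0,0)$ and $(4,2,0)$, so the complex is ordered. There are three fixed points $y_0,y_1,y_p$, and $y_0,y_p$ lie in the same component of $Y^{C_p}$.

Suppose the cohomology is projective. By Lemma \ref{KS} it has, after localizing at $p$, a basis of three elements. Let $x$ be the one whose degree $\omega$ has $|\omega|=2$. Then $|\omega^P|=0$ because $Y^P$ is finite. Also $|\omega^{C_p}|=0$, because the table of $Y$ as a $C_p$-space is $\{(0,0),(2,0),(4,2)\}$. By Lemma \ref{local} we may take $\omega=\xi$.

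The Thom isomorphism gives $x$ an image $\bar x\in H^2(Y_{hP})_{(p)}=\Z_{(p)}h\oplus(\Z/p^2)t$. Here $t=c_1(\xi)$, and $h$ is the Chern class of the tautological bundle, so that $h|_{y_j}=jt$. As $\deg_e(x)$ generates $H^2(Y)_{(p)}$, we have $\bar x=ch+c't$ with $c$ a unit. Thus
\begin{equation}\label{differ}
\bar x|_{y_p}-\bar x|_{y_0}=cpt\ne0.
\end{equation}

On the other hand, $S^\xi$ is obtained from $S^0$ by attaching cells of positive dimension. So $\tH^\xi_P(S^0)$ is generated over $A(P)$ by the class $a_\xi$ of the inclusion $S^0\to S^\xi$, and $x|_{y_p}-x|_{y_0}=za_\xi$ for some $z\in A(P)_{(p)}$. The class $\deg_{C_p}(x)\in H^0(Y^{C_p})_{(p)}$ has the same value at $y_0$ and $y_p$, and $\deg_{C_p}(a_\xi)=1$. Hence $\phi_{C_p}(z)=0$. Checking on the three orbits, we see that $\phi_e\equiv\phi_{C_p}\pmod{p^2}$ on $A(P)$. So the image $\phi_e(z)t$ of $za_\xi$ in $H^2(BP)$ is zero, which contradicts \eqref{differ}.
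\end{proof}

Now let $P=C_p\times C_p$. Let $\lambda_1,\lambda_2$ be generators of its character group, put $\lambda_3=\lambda_1^{-1}\lambda_2$, and let $L_k=\ker\lambda_k$. The line $\C P(\lambda_1\oplus\lambda_2)$ is the sphere $S^{\lambda_3}$, which we include linearly in $S^{2\lambda_3}$.

\begin{prop}\label{CpCp}
The space $Y=\C P(\lambda_1\oplus\lambda_2\oplus1)\cup_{S^{\lambda_3}}S^{2\lambda_3}$ is an ordered even complex whose cohomology is not projective.
\end{prop}

\begin{proof}
The cells are $D(0)$, $D(W)$ and $D(V)$, with $W=2\lambda_3$ and $V=\lambda_1\oplus\lambda_2$. Since $|W|=|V|$ and $W^P=V^P=0$, the complex is ordered. There are three fixed points. For $k=1,2,3$, the space $Y^{L_k}$ consists of one of these points and a sphere containing the other two, and the three pairs obtained in this way are distinct. Let $U_k\subset H^0(Y^P;\F_p)=\F_p^3$ be the plane of functions which are constant on the $k$-th pair.

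Suppose the cohomology is projective. By Lemma \ref{KS} it has a $p$-local basis $x_1,x_2,x_3$, in degrees $\omega_i$ with $|\omega_i^P|=0$. The reductions $v_i$ of the classes $\deg_P(x_i)$ form a basis of $\F_p^3$. Fix $k$ and put $L=L_k$. Since $H^0(Y^L)$ has rank two, exactly two indices $i$ have $|\omega_i^L|=0$. We claim that $v_i\in U_k$ for these indices.

Let $y,y'$ be the $k$-th pair and $z=x_i|_y-x_i|_{y'}$, so that $\deg_L(z)=0$. Both fixed point dimensions of $\omega_i^L\in RO(P/L)$ are zero. By Lemma \ref{local} and \eqref{pi0}, we may regard $\Phi^Lz$ as an element of $A(P/L)_{(p)}$, whose two marks are $\deg_L(z)$ and $\deg_P(z)$ up to units. These marks are congruent modulo $p$. So $p$ divides $\deg_P(z)$, which proves the claim.

Thus the three distinct planes $U_k$ are the three coordinate planes of the basis $v_1,v_2,v_3$, and their intersection is zero. But they all contain the constant functions.
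\end{proof}

\begin{proof}[Proof of Theorem B]
Theorems \ref{orderedfree} and \ref{projective} show that (1) implies (2), (3) and the last assertion. If $|G|$ is not square-free, choose a subgroup $P$ of order $p^2$. Let $Y$ be the $P$-complex of Proposition \ref{Cp2} or \ref{CpCp}, and put $X=G\times_PY$. As a $P$-space, $X$ contains $Y$ as a union of components. So the cohomology of $X$ is not projective.

It remains to check that $X$ is ordered. The cell $D(0)$ causes no difficulty. If $P$ is cyclic, the fixed point dimensions of a cell depend only on the order of the subgroup, and they do not decrease from one cell to the next. If $P=C_p\times C_p$, let $S<T\le{}^gP\cap P$ with $|({}^gW)^S|<|V^S|$. Then $S\ne e$, because $|W|=|V|$. Hence $T={}^gP$, and $({}^gW)^T=0$. So both (2) and (3) fail.
\end{proof}

\begin{proof}[Proof of Theorem C]
The trivial group is classical. For $G$ of prime order, the theorem of Ferland and Lewis \cite{FL04} says that the homology of a finite even complex is free, and the statement for cohomology follows by duality. If $|G|$ is not square-free, we have just given a counterexample.

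Suppose that $|G|$ is square-free and composite, and let $q<p$ be its two smallest prime factors. Applying Burnside's normal complement theorem twice, we obtain a quotient $Q=G/N=C_p\rtimes C_q$, which may be Abelian. Let $\chi$ be a non-trivial character of $Q/C_p$, and let $\rho$ be induced from a non-trivial character of $C_p$. Then $\rho^{C_p}=0$, and $\rho$ restricts to the regular representation of $C_q$. Write $\C$ for the trivial complex representation, so that $\C P(\C\oplus\C)=S^{\C}$, and put
$$X=\C P(\C\oplus\C\oplus\chi)\cup_{S^{\C}}S^{\C\oplus\rho}.$$
This has cells $D(0)$, $D(W)$ and $D(V)$, attached in that order, with the dimensions in Table \ref{dims}.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $e$ & $C_p$ & $C_q$ & $Q$\\
\hline
$W=\C\oplus\rho$ & $2q+2$ & $2$ & $4$ & $2$\\
\hline
$V=2\chi^{-1}$ & $4$ & $4$ & $0$ & $0$\\
\hline
\end{tabular}
\vspace{.2cm}
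\caption{Fixed point dimensions of the cells of $X$.}
\label{dims}
\end{table}

Since $|W|>|V|$, the complex is ordered as a $C_p$-space and as a $C_q$-space. Also $X^{C_p}=\C P(\C\oplus\C\oplus\chi)$. By Theorem \ref{orderedfree} and Lemma \ref{CPtable},
\begin{align*}
\TT_{e,C_p}&=\{(0,0),(2q+2,2),(4,4)\},\\
\TT_{e,C_q}&=\{(0,0),(2q+2,4),(4,0)\},\\
\TT_{C_p,Q}&=\{(0,0),(2,0),(4,2)\}.
\end{align*}
Regard $X$ as a $G$-space, and suppose that its cohomology is free. By Lemma \ref{necessary}, some generator has a degree whose $N$-fixed part $\omega\in RO(Q)$ satisfies $|\omega|=2q+2$. The three tables then force
$$|\omega^{C_p}|=2,\qquad|\omega^{C_q}|=4,\qquad|\omega^Q|=0.$$

If $Q$ is Abelian, $X^{C_q}$ is an ordered $Q/C_q$-complex, because $|W^{C_q}|>|V^{C_q}|$. So $\TT_{C_q,Q}=\{(0,0),(4,2),(0,0)\}$. This does not contain $(4,0)$, a contradiction.

If $Q$ is not Abelian, each irreducible complex representation is either trivial on $C_p$ or induced from a non-trivial character of $C_p$. In both cases it satisfies
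$$|\omega|-|\omega^{C_p}|=q\,(|\omega^{C_q}|-|\omega^Q|).$$
So this relation holds on all of $RO(Q)$. For our $\omega$ it reads $2q=4q$, again a contradiction.
\end{proof}

\section{Freeness theorem for cyclic groups}\label{free}

In this section $G=C_n$, with $n>1$ square-free. An \emph{edge} is a pair of subgroups $L<K$ of prime index. For each prime $p\mid n$, every subgroup belongs to exactly one edge of index $p$. We grade by virtual complex representations, so that all fixed subspaces are oriented. The representation $\xi^d$, for $d\mid n$, has two dimensional fixed points at the subgroups of $C_d$ and none elsewhere. By triangularity, every function from subgroups to $2\Z$ is the dimension function of a virtual complex representation.

\begin{defn}
A \emph{gluing} of the tables of $X$ is a list $f_1,\dots,f_r$ of functions from the subgroups of $G$ to $2\Z$ such that $\TT_{L,K}(X)=\{(f_i(L),f_i(K))\}_i$, as multisets, for every edge.
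\end{defn}

We shall show that a gluing produces a basis, first modulo $n$ and then integrally. If $X$ is strictly even, the double coset formula gives, for $y\in\tH^\omega_K(X)$,
\begin{equation}\label{transfer}
\deg_J(\tr^G_Ky)=\begin{cases}[G:K]\deg_J(y)&\text{if }J\le K,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{modn}
Let $X$ be strictly even, and let $\omega_1,\dots,\omega_r$ have dimension functions which form a gluing. Then there are $x_i\in\tH^{\omega_i}_G(X)$ such that, for every $J$, the classes $\deg_J(x_i)$ form a basis of $\tH^*(X^J)/n$.
\end{lemma}

\begin{proof}
Fix $p\mid n$ and an edge $L<K$ of index $p$. By Proposition \ref{Cpfree} a), $M(X^L)_{(p)}$ has a basis in the degrees $\omega_i^L$. Lemma \ref{reduce} turns it into classes $y_i\in\tH^{\omega_i}_K(X)_{(p)}$. Their images under $\deg_L$ and $\deg_K$ are bases, and $\deg_J(y_i)=0$ for the other $J\le K$. Since $[G:K]$ is prime to $p$, \eqref{transfer} shows that the classes $\tr^G_Ky_i$ have the same properties, now for all $J\le G$.

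Sum these classes over the edges of index $p$, and clear denominators. We obtain $x_i^{(p)}\in\tH^{\omega_i}_G(X)$ whose images under each $\deg_J$ form a basis modulo $p$. Take $x_i=\sum_{p\mid n}\frac np\,x_i^{(p)}$.
\end{proof}

\begin{lemma}\label{conductor}
If $X$ is strictly even, the image of $(\deg_J)_J:\tH^\omega_G(X)\to\prod_J\tH^{|\omega^J|}(X^J)$ contains all multiples of $n$.
\end{lemma}

\begin{proof}
It suffices to check this at each prime $p$. If $p\nmid n$, apply Lemma \ref{reduce} with $L=K=J$, and then \eqref{transfer}. This shows that the $p$-local image contains the whole factor indexed by $J$. If $p\mid n$, apply Proposition \ref{Cpfree} b), Lemma \ref{reduce} and \eqref{transfer} to an edge $L<K$ of index $p$. This shows that the image contains $p$ times the two factors indexed by $L$ and $K$.
\end{proof}

\begin{lemma}\label{twist}
Let $c$ be a function from the subgroups of $G$ to $(\Z/n)^\times$. There are a virtual complex representation $\tau$ with all fixed point dimensions zero, and a class $\mu\in\tH^\tau_G(S^0)$, such that $\deg_J(\mu)\equiv c(J)\pmod n$ for all $J$.
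\end{lemma}

\begin{proof}
The functions $c$ with this property are closed under products, so they form a subgroup of the finite group of all functions. Let $d\mid n$, and let $k>0$ be prime to $n$. The map $S^{\xi^d}\to S^{\xi^{dk}}$, $z\mapsto z^k$, realizes the function which is $k$ on the subgroups of $C_d$ and $1$ elsewhere. By triangularity these functions generate the whole group.
\end{proof}

\begin{theorem}\label{crit}
A strictly even finite $G$-spectrum $X$ has free cohomology if and only if its tables have a gluing. The gluings are exactly the lists of dimension functions of the degrees of a basis.
\end{theorem}

\begin{proof}
A basis gives a gluing by Lemma \ref{necessary}. Conversely, given a gluing, choose $\omega_i$ with these dimension functions, and classes $x_i$ as in Lemma \ref{modn}. Fix a basis of each non-zero group $\tH^a(X^J)$. With respect to it, the classes $\deg_J(x_i)$ with $|\omega_i^J|=a$ are the columns of a square integer matrix $B_{J,a}$, whose determinant is a unit modulo $n$.

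For each such pair $(J,a)$ choose one index $i(J,a)$ among these columns. Define $c_i(J)\in(\Z/n)^\times$ to be $(\det B_{J,a})^{-1}$ if $i=i(J,a)$ for $a=|\omega_i^J|$, and $1$ otherwise. Let $(\tau_i,\mu_i)$ realize $c_i$ as in Lemma \ref{twist}. Replace $x_i$ by $\mu_ix_i$ and $\omega_i$ by $\omega_i+\tau_i$. The dimension functions do not change, and now every $B_{J,a}$ has determinant $1$ modulo $n$.

The map $SL_m(\Z)\to SL_m(\Z/n)$ is onto. So each $B_{J,a}$ is congruent modulo $n$ to an invertible integer matrix $B'_{J,a}$. By Lemma \ref{conductor} we may add a class of degree $\omega_i$ to $x_i$ so that, for every $J$ at once, $\deg_J(x_i)$ becomes the corresponding column of $B'_{J,a}$. The new classes form a basis by Lemma \ref{detect}.
\end{proof}

\begin{cor}\label{stable}
If $X$ is strictly even, there is a free module $F$ such that $M(X)\vee F$ is free.
\end{cor}

\begin{proof}
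Let $n$ have $k$ prime factors. There are $v=2^k$ subgroups and $E=kv/2$ edges, and each subgroup lies on $k$ edges. By \eqref{grF} and \eqref{grT}, the two coordinates of $\TT_{L,K}(X)$ list the degrees of bases of $\tH^*(X^L)$ and $\tH^*(X^K)$. In particular all the groups $\tH^*(X^J)$ have the same rank $r$.

For each subgroup $J$, let $\Omega_J$ be a list of $r$ functions, zero away from $J$, whose values at $J$ are the degrees of a basis of $\tH^*(X^J)$. For each edge $L<K$, let $\Omega_{L,K}$ be a list of $r$ functions, zero away from $L$ and $K$, whose values there give $\TT_{L,K}(X)$. Let $\Omega$ consist of $k-1$ copies of every $\Omega_J$. Let $\Omega'$ consist of all the $\Omega_{L,K}$ and $r(E-v+1)$ zero functions. Then $|\Omega'|=|\Omega|+r$.

Restrict these lists to an edge $L<K$. The other $k-1$ edges at $L$ contribute to $\Omega'$ the same pairs as the copies of $\Omega_L$ contribute to $\Omega$, and likewise for $K$. Apart from $\Omega_{L,K}$, all the remaining functions give $(0,0)$. So the restriction of $\Omega'$ is that of $\Omega$ together with $\TT_{L,K}(X)$. If $Z$ is a wedge of virtual complex representation spheres with dimension functions $\Omega$, this says that $\Omega'$ is a gluing for $X\vee Z$. Apply Theorem \ref{crit}, and take $F=M(Z)$.
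\end{proof}

Together with Lemma \ref{homeven}, these two results prove Theorem D.

\subsection{Applications}
For a complex representation $V$ of $G$, each fixed point set of $\C P(V)$ is a disjoint union of projective spaces. Lemma \ref{CPtable} therefore gives all the tables, and Theorem \ref{crit} makes freeness a finite problem about multiplicities. For $G=C_{pq}$ we can solve this problem explicitly.

Let $\chi$ and $\psi$ be characters of $C_{pq}$ of orders $p$ and $q$, and write
$$V=\bigoplus_{i\in\Z/p,\ j\in\Z/q}n_{ij}\,\chi^i\psi^j.$$
Let $r_i$ and $c_j$ be the sums of the $i$-th row $n_{i\bullet}$ and the $j$-th column $n_{\bullet j}$ of the matrix $(n_{ij})$. With $\ell$ as in Lemma \ref{CPtable}, define multisets of integers for $a,b\ge0$ by
$$\RR_a=\{\ell_{n_{i\bullet}}(s): i\in\Z/p,\ 0\le s<\min(a,r_i)\},$$
$$\CC_b=\{\ell_{n_{\bullet j}}(s): j\in\Z/q,\ 0\le s<\min(b,c_j)\}.$$

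\begin{theorem}\label{proj}
The cohomology of $\C P(V)$ is stably free. It is free if and only if for all $a,b\geq 0$ one of the multisets $\RR_a$ and $\CC_b$ is contained in the other.
\end{theorem}

\begin{proof}
The first statement is Corollary \ref{stable}. Let $m=\sum n_{ij}$. By Lemma \ref{CPtable},
$$\TT_{e,C_p}=\{(2k,2\ell_r(k))\}_{0\le k<m},\qquad\TT_{e,C_q}=\{(2k,2\ell_c(k))\}_{0\le k<m}.$$
So a gluing can be indexed so that $f_k(e)=2k$, and then $f_k(C_p)=2\ell_r(k)$ and $f_k(C_q)=2\ell_c(k)$. Only the numbers $g(k)=f_k(C_{pq})/2$ remain to be chosen.

The space $\C P(V)^{C_p}$ is the disjoint union of the projective spaces of the rows. Hence $\TT_{C_p,C_{pq}}$ consists of the pairs $(2s,2\ell_{n_{i\bullet}}(s))$ with $0\le s<r_i$. The condition for this edge is that, for every $a$, the multiset $\{g(k):\ell_r(k)<a\}$ equals $\RR_a$. As $\ell_r$ is non-decreasing, the indices $k$ in question are the first $\sum_i\min(a,r_i)=|\RR_a|$ of them. The same holds for the columns.

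Thus a gluing is a sequence $g(0),\dots,g(m-1)$ in which every $\RR_a$ and every $\CC_b$ is the multiset of an initial segment. Both families are increasing and end with a multiset of size $m$. So such a sequence exists if and only if together they form a chain under inclusion. Now apply Theorem \ref{crit}.
\end{proof}

\begin{exam}
Let $q\ge3$ and $V=\C\oplus\C\oplus\chi\oplus\chi\psi\oplus\chi\psi^2$. The non-zero part of the matrix is
$\left(\begin{smallmatrix}2&0&0\\1&1&1\end{smallmatrix}\right)$.
Then $\RR_2=\{0,0,0,1\}$ and $\CC_2=\{0,0,0,0\}$. So this linear action of $C_{pq}$ on $\C P^4$ has cohomology which is stably free but not free.
\end{exam}

\begin{remark}
Dropping the ordering also matters for the Grassmannians considered in \cite{BG19}, whose Schubert cells are in general not ordered. In the notation used there,
$$W_{(0,p)}=\xi^{-1}\oplus\cdots\oplus\xi^{-p},\qquad W_{(1,p)}=\xi^{-1}\oplus(\xi^{-1}\oplus\cdots\oplus\xi^{-(p-1)})\oplus\xi^{-(p+1)}.$$
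The first has smaller dimension, but only the first has non-zero $C_p$-fixed vectors. So $W_{(0,p)}\ll W_{(1,p)}$ fails, contrary to the dimension count given there. Corollary \ref{stable} shows that the Grassmannians of every finite dimensional complex representation of $C_n$, for $n$ square-free, have stably free cohomology. Theorem \ref{crit} reduces their freeness to linear algebra in Borel cohomology. We have not determined which of them are free.
\end{remark}

\end{document}
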